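\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\I}{\mathcal I}

\begin{document}

\begin{frontmatter}

\title{The exact self-similarity threshold for adaptive confidence balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honest $\ell^2$-confidence sets are studied over the self-similar Sobolev classes of Nickl and Szab\'o in the Gaussian sequence space model. Adaptation was known to be possible when the self-similarity exponent satisfies $\eps(s)<s/(2s+1/2)$, and impossible for constant $\eps>1/2$. It is shown that the threshold is $1/2$ at every smoothness level and that it is attained. For $\eps=1/2$, one confidence ball has exact asymptotic coverage uniformly in smoothness and Sobolev norm, and its radius adapts to Pinsker's constant, which is optimal. For arbitrary functions $\eps(\cdot)$, a necessary and sufficient condition for adaptation is given, together with the optimal rate exponent when the condition fails.
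\end{abstract}

\end{frontmatter}

\section{Introduction}

An adaptive estimator does not come with an adaptive statement of its own accuracy. In $L^2$-loss, a confidence set that is honest over a Sobolev ball of smoothness $r$ can adapt to smoothness up to $2r$ and no further (\cite{JudLam}, \cite{CL06}, \cite{RobVaart}, \cite{BullNickl}). Adaptation over a longer range requires the removal of signals that look smoother than they are. Self-similarity conditions serve this purpose for confidence intervals and bands (\cite{PicTri}, \cite{GineNickl}, \cite{Bull}, \cite{Arm}). For $\ell^2$-balls there are also the polished tail condition of \cite{SzVZ} and the excessive bias restriction of \cite{Bel}.

Nickl and Szab\'o \cite{NS} asked how weak a self-similarity condition can be in the $\ell^2$-setting. They required signal to be present in frequency windows $[N^{1-\eps(s)},N]$, where $s$ is the smoothness. They constructed a rate adaptive ball with exact asymptotic coverage when $\eps(s)$ stays below $s/(2s+1/2)$, and proved that no honest adaptive set exists for constant $\eps>1/2$; see also \cite{Ndisc}. The two bounds agree only in the limit $s\to\infty$, and their ratio tends to zero as $s\to0$.

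This article closes the gap. We construct a ball that works for $\eps=1/2$, and hence for all smaller values, simultaneously for all $s\in(0,\infty)$. It needs no bounds on the smoothness or on the Sobolev norm. Its radius attains the exact minimax constant, a question left aside in \cite{NS}, and we prove that no honest set of any shape has an asymptotically smaller worst case diameter. We then characterise all functions $\eps(\cdot)$ that permit adaptation over a window $[s_{\min},s_{\max}]$, and find the best rate exponent for all other functions. The same threshold appears outside the Sobolev scale: a polished tail condition over windows $(N,w(N)]$ permits honest balls of oracle radius if and only if $w(N)=O(N^2)$.

Several ingredients come from earlier work. As in \cite{NS}, we estimate the loss of an adaptive estimator from an independent subsample, following \cite{RobVaart}. Confidence balls built on chi-square statistics go back to \cite{Li} and \cite{Baraud}, and balls around asymptotically minimax shrinkage estimators were studied in finite dimensions in \cite{BD}. The use of self-similarity to bound smoothness and norm from observed coefficients appears, for bands, in \cite{Bull} and \cite{Arm}. The lower bounds use the priors of Ingster \cite{IS} and Pinsker \cite{Pinsker}. The main new step concerns the endpoint $\eps=1/2$. Since the squared Sobolev norm is a \emph{sum} over scales, a test on many scales at once bounds the smoothness from below with a small margin to spare, and this margin is enough for exact coverage and the exact constant.

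\section{Main results}\label{sec:main}

We observe $Y=(y_k:k\in\mathbb N)$, where
\begin{equation}\label{model}
y_k=f_k+\frac{1}{\sqrt n}\,g_k,\qquad g_k\stackrel{i.i.d.}{\sim}N(0,1),
\end{equation}
$n\ge2$, and $f\in\ell^2$ is unknown. Probabilities and expectations, including those over auxiliary randomisation, are denoted by $\Pr_f$ and $\E_f$. For $s,B>0$ let
\[
\|f\|_{s,2}^2=\sum_{k\ge1}k^{2s}f_k^2,\qquad S^s(B)=\{f:\|f\|_{s,2}\le B\}.
\]
Let $\Pi_N$ be the projection onto the first $N$ coordinates, and put $T_f(N)=\sum_{k>N}f_k^2$, so that $T_f(N)\le\|f\|_{s,2}^2N^{-2s}$. By Pinsker's theorem \cite{Pinsker}, the minimax squared risk over $S^s(B)$ is asymptotically equal to
\begin{equation}\label{pinsker}
R_n(s,B)^2=\frac{s}{s+1}\,\frac{N_n(s,B)}{n},\qquad
N_n(s,B)=\Big(\frac{(s+1)(2s+1)}{s}\,B^2n\Big)^{1/(2s+1)}.
\end{equation}
Thus $R_n(s,B)$ is an explicit multiple of $B^{1/(2s+1)}n^{-s/(2s+1)}$.

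The level $\alpha\in(0,1)$ is fixed throughout. A confidence set $C_n\subset\ell^2$ may be randomised. Its $\ell^2$-diameter is written $|C_n|$, with $|\emptyset|=0$. We assume that $|C_n|$ is measurable and that $1\{f\in C_n\}$ is jointly measurable in $f$ and the data.

\subsection{Self-similarity conditions}

For $\eps\in(0,1]$ and $J\in\mathbb N$ define the seminorm
\[
W_{J,\eps}(f)=\Big(\sum_{2^{J(1-\eps)}\le k\le 2^J}f_k^2\Big)^{1/2}.
\]
With $c(s)=32\cdot4^s$, $0<b<B<\infty$ and $J_0\in\mathbb N$, the self-similar classes of \cite{NS} are
\begin{equation}\label{selfsim}
S^s_\eps(b,B,J_0)=\big\{f:\ b\le\|f\|_{s,2}\le B,\ \ W_{J,\eps}(f)^2\ge c(s)\|f\|_{s,2}^22^{-2Js}\ \ \forall J\ge J_0\big\}.
\end{equation}
They increase with $\eps$, and they are non-empty for large $J_0$ (Lemma~\ref{lem:lac}). We write $S^s_\eps(J_0)$ for their union over all $b$ and $B$.

Let $\I=[s_{\min},s_{\max}]\subset(0,\infty)$ and let $\eps:\I\to(0,1]$ be any function. We call $C_n$ \emph{honest} if, for all $b,B,J_0$,
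\[
\liminf_{n\to\infty}\ \inf_{s\in\I}\ \inf_{f\in S^s_{\eps(s)}(b,B,J_0)}{\Pr}_f(f\in C_n)\ge1-\alpha .
\]
We call it \emph{rate adaptive} if $|C_n|=O_{\Pr_f}(n^{-s/(2s+1)})$ uniformly in $f\in S^s_{\eps(s)}(b,B,J_0)$, for each $s\in\I$ and all $b,B,J_0$. Theorem 2 of \cite{NS} provides such a set if
\begin{equation}\label{old}
\sup_{s\in\I}\ \eps(s)\,\frac{2s+1/2}{s}<1 .
\end{equation}

\smallskip
\emph{We shall prove that, for continuous $\eps(\cdot)$, an honest and rate adaptive confidence set exists if and only if
\[
\eps(s)\le\frac12\qquad\text{for all }s\in[s_{\min},s_{\max}/2].
\]
For general $\eps(\cdot)$ the same criterion applies to the upper semicontinuous envelope
\[
\bar\eps(s)=\lim_{\delta\downarrow0}\ \sup\{\eps(t):t\in\I,\ |t-s|\le\delta\}.
\]}

The value $1/2$ has a simple origin. The squared loss on $M$ coordinates can be estimated with error $\sqrt M/n$. An estimator with squared risk $N/n$ can therefore be checked against the data up to frequency $N^2$. Beyond that frequency one must rely on the model, and \eqref{selfsim} with $\eps=1/2$ says that the signal beyond $N^2$ is controlled by the signal between $N$ and $N^2$.

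\subsection{Construction of the confidence ball}\label{sec:constr}

The construction applies to any window $\I=[s_{\min},s_{\max}]$ and any function $\eps(\cdot)$ on it. It also applies to $\I=(0,\infty)$ with $\eps(\cdot)\equiv1/2$, in which case we call the result the \emph{universal ball}.

Choose positive integers $j=j_n\to\infty$ with $j_n^2=o(\log n)$, for example $j_n=\lceil(\log n)^{1/3}\rceil$. Put
\[
m=m_n=4^{j_n}=n^{o(1)},\qquad \eta=m/\sqrt n .
\]
Draw independent standard normal variables $z_k$, independently of $Y$, and set
\[
y_k'=y_k+z_k/\sqrt{mn},\qquad y_k''=y_k-z_k\sqrt{m/n}.
\]
The samples $y'$ and $y''$ are independent. Both have mean $f$, and their noise variances are $v'=(1+1/m)/n$ and $v''=(1+m)/n$.

We first bound the smoothness from below. Let $A=\|\Pi_my'\|_2$, and call $r\in\I$ \emph{admissible} if
\begin{equation}\label{adm}
W_{J,\eps(r)}(y')+\eta\ \ge\ (A-\eta)\,2^{-Jr}\qquad\text{for }J=j+1,\dots,2j .
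\end{equation}
Let $\hat s$ be the infimum of the admissible values, and $\hat s=s_{\max}$ if there are none. For $\I=(0,\infty)$ all large $r$ are admissible. Only finitely many different windows occur in \eqref{adm}, so $\hat s$ is measurable whatever $\eps(\cdot)$ is. The loss will be estimated on the first
\begin{equation}\label{Mhat}
\hat M=\min\big\{M\in\mathbb N:\ M\ge m,\ \ (A+\eta)^2(m/M)^{2\hat s}\le\sqrt M/n\big\}
\end{equation}
coordinates.

Next let $\hat f$ be the blockwise James--Stein estimator of Proposition~\ref{prop:JS} in the Appendix, computed from $y'$, and put
\[
\tilde f=\Pi_{\hat M}\hat f,\qquad X=\|\Pi_{\hat M}y''-\tilde f\|_2^2/v''.
\]
Write $F_M(\cdot\,;\lambda)$ for the distribution function of the non-central chi-square law $\chi^2_M(\lambda)$, which has mean $M+\lambda$. The confidence set is
\begin{equation}\label{Cn}
C_n=\Big\{h\in\ell^2:\ F_{\hat M}\big(X;\|h-\tilde f\|_2^2/v''\big)\ge\alpha\Big\}.
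\end{equation}
Since $F_M(x;\lambda)$ decreases continuously to zero in $\lambda$, this is a closed, possibly empty, ball centred at $\tilde f$.

\begin{theorem}\label{thm:univ}
Let $C_n$ be the universal ball.

\noindent a) For every $n$, every $J_0\le j_n$ and every $f\in\bigcup_{s>0}S^s_{1/2}(J_0)$,
\begin{equation}\label{cover}
1-\alpha-3/m_n\ \le\ {\Pr}_f(f\in C_n)\ \le\ 1-\alpha .
\end{equation}
b) For all $s,b,B,\delta>0$, as $n\to\infty$,
\begin{equation}\label{size}
\sup_{f\in S^s(B),\ \|f\|_2\ge b}{\Pr}_f\big(|C_n|>2(1+\delta)R_n(s,B)\big)\to0 .
\end{equation}
\end{theorem}

Every $f\in S^s_\eps(b,B,J_0)$ has $\|f\|_2\ge b2^{-J_0s}$, so \eqref{size} applies to all the classes \eqref{selfsim}. Condition \eqref{old} forces $\eps(s)<1/2$. Hence Theorem~\ref{thm:univ} contains the conclusions of Theorem 2 in \cite{NS}, for all windows $\I$ at once.

Over a bounded window, even less needs to be assumed.

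\begin{theorem}\label{thm:char}
Let $\I=[s_{\min},s_{\max}]$ and let $\eps:\I\to(0,1]$ be arbitrary. The following are equivalent.
\begin{itemize}
\item[(i)] There is an honest and rate adaptive confidence set.
\item[(ii)] $\bar\eps(r)\le1/2$ for all $r\in\I$ with $r\le s_{\max}/2$.
\item[(iii)] For a suitable sequence $j_n$, depending only on $\I$ and $\eps(\cdot)$, the ball \eqref{Cn} satisfies \eqref{cover} for all $f\in\bigcup_{s\in\I}S^s_{\eps(s)}(J_0)$ with $J_0\le j_n$, and \eqref{size} for all $s\in\I$ and $b,B,\delta>0$.
\end{itemize}
\end{theorem}

In particular, whenever rate adaptation is possible, exact coverage and the exact constant can be had as well. If $s_{\max}<2s_{\min}$ then (ii) is void, in agreement with Theorem 3 of \cite{BullNickl}.

\subsection{Information theoretic lower bounds}

Part a) of the next theorem refines Theorem 3 of \cite{NS}. It allows variable $\eps(\cdot)$ and any level $\alpha$, and it has no loss in the exponent, which is needed at the point $r=s_{\max}/2$ in Theorem~\ref{thm:char}. Part b) shows that the constant in \eqref{size} is optimal, even among sets that are not balls and that use knowledge of $s$ and $B$.

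\begin{theorem}\label{thm:LB}
a) Let $r<s$ be points of $\I=[s_{\min},s_{\max}]$ with $r>s(1-\bar\eps(r))$. There are $b,B,J_0$ and $h\in S^s_{\eps(s)}(b,B,J_0)$ such that every honest $C_n$ satisfies, for all $L>0$,
\[
\liminf_{n\to\infty}{\Pr}_h\big(|C_n|>Ln^{-2r/(4r+1)}\big)\ge1-\alpha .
\]
b) Let $s>0$, $\eps\in(0,1]$, $0<b<B$ and $\delta\in(0,1)$. For all large enough $J_0$ the following holds with $S=S^s_\eps(b,B,J_0)$. If $\liminf_n\inf_{f\in S}\Pr_f(f\in C_n)\ge1-\alpha$, then
\[
\liminf_{n\to\infty}\ \sup_{f\in S}{\Pr}_f\big(|C_n|>2(1-\delta)R_n(s,B)\big)\ge1-\alpha .
\]
\end{theorem}

The ball \eqref{Cn} is honest for every $\eps(\cdot)$, and it has the best rate exponent even when adaptation fails. For $s\in\I$ define
\[
\rho(s)=\inf\{r\in\I:\ r>s(1-\eps(r))\},\qquad \tau(s)=\min\{s,2\rho(s)\}.
\]
Note that $\rho(s)\le s$. For constant $\eps$ we have $\rho(s)=\max\{s_{\min},(1-\eps)s\}$.

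\begin{corollary}\label{cor:rate}
Let $\I=[s_{\min},s_{\max}]$ and let $\eps:\I\to(0,1]$ be arbitrary. The ball \eqref{Cn} is honest. For each $s\in\I$, with $\tau=\tau(s)$, it satisfies
\[
|C_n|=O_{\Pr_f}\big(n^{-\tau/(2\tau+1)+o(1)}\big)
\]
uniformly on each class $S^s_{\eps(s)}(b,B,J_0)$. If $\gamma>\tau/(2\tau+1)$, no honest set has diameter $O_{\Pr_f}(n^{-\gamma})$ uniformly on each of these classes.
\end{corollary}

\begin{proof}
Honesty and the upper bound follow from Proposition~\ref{prop:gen} below, because $\rho(s,j_n)\ge\rho(s)\ge\tau/2$ and $m_n=n^{o(1)}$. If $\tau=s$, the lower bound follows from Theorem~\ref{thm:LB}b). If $\tau=2\rho(s)<s$, apply Theorem~\ref{thm:LB}a) with some $r\in\I$ that satisfies $r>s(1-\eps(r))$ and is so close to $\rho(s)$ that $r<s$ and $2r/(4r+1)<\gamma$.
\end{proof}

\subsection{Polished tails over wide windows}

The guarantee \eqref{size} is asymptotic, and the error term in \eqref{cover} decays slowly. If conservative coverage and an inexact constant are acceptable, there is a finite sample result that makes no reference to smoothness.

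Let $\theta\in(0,1)$, let $N_0\ge2$ be an integer, and let $w:\mathbb N\to\mathbb N$ be non-decreasing with $w(N)\ge2N$ for $N\ge N_0$. Define
\begin{align*}
\mathcal P&=\{f\in\ell^2:\ T_f(w(N))\le\theta\,T_f(N)\ \ \forall N\ge N_0\},\\
\mathcal R_n(f)&=\min_{N\ge N_0}\{T_f(N)+N/n\}.
\end{align*}
The polished tail condition of \cite{SzVZ} corresponds to linear $w$, and $\mathcal R_n(f)$ is the oracle risk of projection estimators.

\begin{theorem}\label{thm:PT}
a) Suppose that $w(N)\le KN^2$ for all $N\ge N_0$, where $K\ge1$. There is a confidence ball $C_n$ such that, for every $n$,
\[
\inf_{f\in\mathcal P}{\Pr}_f(f\in C_n)\ge1-\alpha,\qquad
\E_f|C_n|^2\le\frac{K_\alpha'\sqrt K}{1-\theta}\,\mathcal R_n(f)\quad\forall f\in\ell^2,
\]
where $K'_\alpha$ depends only on $\alpha$.

\noindent b) Suppose that $\sup_Nw(N)/N^2=\infty$. There is $h\in\mathcal P$ such that every $C_n$ with $\liminf_n\inf_{f\in\mathcal P}\Pr_f(f\in C_n)\ge1-\alpha$ satisfies, for all $L>0$,
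\[
\limsup_{n\to\infty}{\Pr}_h\big(|C_n|^2>L\,\mathcal R_n(h)\big)\ge1-\alpha .
\]
\end{theorem}

\begin{remark}\normalfont
For $w(N)=N^2$, $\theta=1/32$ and $N_0\ge2^{J_0/2}$, the class $\mathcal P$ contains $S^s_{1/2}(J_0)$ for every $s>0$. Indeed, given $N\ge N_0$, choose $J$ with $N^2<2^J\le2N^2$. Then
\[
T_f(N)\ge W_{J,1/2}(f)^2\ge32\|f\|_{s,2}^2N^{-4s}\ge32\,T_f(N^2).
\]
For $\theta=2/3$ and large $N_0$, the class also contains $f_k=k^{-1/2}/\log(k+1)$. This sequence has oracle squared bias of order $1/\log n$ and oracle variance of order $1/\log^2n$, so it violates the excessive bias restriction of \cite{Bel} for large $n$.
\end{remark}

\section{Proof of Theorems \ref{thm:univ} and \ref{thm:char}}

In this section $\I$ and $\eps(\cdot)$ are as at the beginning of Section~\ref{sec:constr}. For $s\in\I$ and $j\in\mathbb N$ put
\[
\rho(s,j)=\min\Big\{s,\ \inf\{r\in\I:\ r>s(1-\eps(r))+1/j\}\Big\},
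\]
with $\inf\emptyset=\infty$. The term $1/j$ is the margin mentioned in the Introduction. We work on the event $\Omega=\{\|\Pi_m(y'-f)\|_2\le\eta\}$. By Markov's inequality,
\begin{equation}\label{Omega}
{\Pr}_f(\Omega^c)\le mv'/\eta^2=(m+1)/m^2\le2/m .
\end{equation}
The first lemma shows that $\hat M$ is large enough to make the bias negligible, and no larger than necessary.

\begin{lemma}\label{lem:M}
a) If $r\in\I$, $J_0\le j_n$ and $f\in S^r_{\eps(r)}(J_0)$, then $T_f(\hat M)\le\sqrt{\hat M}/n$ on $\Omega$.

\noindent b) Let $s\in\I$, $b,B>0$ and $\rho_n=\rho(s,j_n)$. There is $n_0$ such that, for all $n\ge n_0$ and all $f\in S^s(B)$ with $\|f\|_2\ge b$, we have on $\Omega$
\[
\hat s\ge\rho_n\qquad\text{and}\qquad\sqrt{\hat M}\le\sqrt{2m}\,(B+2)^2\,n^{1/(4\rho_n+1)} .
\]
\end{lemma}

\begin{proof}
See Section~\ref{sec:lemM}.
\end{proof}

The second lemma takes the place of a central limit theorem. It holds uniformly in the non-centrality parameter.

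\begin{lemma}\label{lem:chi}
Let $X\sim\chi^2_M(\lambda)$, and let $\hat\lambda=\sup\{\mu\ge0:F_M(X;\mu)\ge\alpha\}$, with $\sup\emptyset=0$.

\noindent a) For $t\ge0$ we have $1-\alpha-t/\sqrt M\le\Pr(F_M(X;\lambda+t)\ge\alpha)\le1-\alpha$.

\noindent b) $\E(\hat\lambda-\lambda)_+\le K_\alpha\sqrt{M+\lambda}$, where $K_\alpha$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
See Section~\ref{sec:lemchi}.
\end{proof}

\begin{proposition}\label{prop:gen}
The ball \eqref{Cn} satisfies \eqref{cover} for all $f\in\bigcup_{s\in\I}S^s_{\eps(s)}(J_0)$ with $J_0\le j_n$. Moreover, for $s\in\I$, $b,B>0$ and $\rho_n=\rho(s,j_n)$,
\begin{equation}\label{gensize}
\tfrac14|C_n|^2\le R_n(s,B)^2\big(1+o_{\Pr_f}(1)\big)+O_{\Pr_f}\big(m^{3/2}n^{-4\rho_n/(4\rho_n+1)}\big)
\end{equation}
uniformly in $f\in S^s(B)$ with $\|f\|_2\ge b$.
\end{proposition}

\begin{proof}
Condition on $y'$. Then $\hat M$ and $\tilde f$ are fixed, and $X\sim\chi^2_{\hat M}(\lambda)$ with $\lambda=\|\Pi_{\hat M}(f-\hat f)\|_2^2/v''$. By Pythagoras' theorem,
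\[
\|f-\tilde f\|_2^2/v''=\lambda+t,\qquad t=T_f(\hat M)/v''.
\]
By Lemma~\ref{lem:chi}a), the conditional coverage lies between $1-\alpha-t/\sqrt{\hat M}$ and $1-\alpha$. For self-similar $f$, Lemma~\ref{lem:M}a) gives $t/\sqrt{\hat M}\le1/(nv'')\le1/m$ on $\Omega$. Together with \eqref{Omega} this proves \eqref{cover}.

For the size, note that
\[
\tfrac14|C_n|^2=v''\hat\lambda\le\|f-\hat f\|_2^2+v''(\hat\lambda-\lambda)_+ .
\]
By Proposition~\ref{prop:JS} and Chebyshev's inequality, $\|f-\hat f\|_2\le R_n(s,B)(1+o_{\Pr_f}(1))$ uniformly on $S^s(B)$. By Lemma~\ref{lem:chi}b),
\[
\E_f\big[v''(\hat\lambda-\lambda)_+\,\big|\,y'\big]\le K_\alpha\Big(v''\sqrt{\hat M}+\sqrt{v''}\,\|f-\hat f\|_2\Big).
\]
Since $\sqrt{v''}=n^{-1/2+o(1)}=o(R_n(s,B))$, the second term on the right is $o_{\Pr_f}(R_n(s,B)^2)$. On $\Omega$ the first term is $O(m^{3/2}n^{-4\rho_n/(4\rho_n+1)})$ by Lemma~\ref{lem:M}b). Now \eqref{gensize} follows from \eqref{Omega} and the conditional Markov inequality.
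\end{proof}

If $s/2\le\rho_n\le s$, then
\[
\frac{m^{3/2}n^{-4\rho_n/(4\rho_n+1)}}{n^{-2s/(2s+1)}}
=8^{j_n}\,n^{\frac1{4\rho_n+1}-\frac1{2s+1}}
\le 8^{j_n}\exp\Big\{-\frac{4(\rho_n-s/2)\log n}{(4s+1)^2}\Big\}.
\]
Hence \eqref{gensize} implies \eqref{size} as soon as
\begin{equation}\label{margin}
\big(\rho(s,j_n)-s/2\big)\,\frac{\log n}{j_n}\to+\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Part a) is contained in Proposition~\ref{prop:gen}. For the universal ball, $\rho(s,j_n)=s/2+1/j_n$ for large $n$. So \eqref{margin} holds because $j_n^2=o(\log n)$, and b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Clearly (iii) implies (i). Suppose that (ii) fails at $r$. Then $s=2r$ lies in $\I$ and $r>s(1-\bar\eps(r))$. Since $2r/(4r+1)=s/(2s+1)$, Theorem~\ref{thm:LB}a) shows that (i) fails.

Now assume (ii). By Proposition~\ref{prop:gen} it suffices to choose $j_n$ so that \eqref{margin} holds for all $s\in\I$. If $r>s(1-\eps(r))+1/j$, then either $r>s_{\max}/2$, or $\eps(r)\le1/2$ and $r>s/2+1/j$. Therefore
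\[
\rho(s,j)\ge\min\{s,\ s_{\max}/2,\ s/2+1/j\}.
\]
This gives \eqref{margin} for all $s<s_{\max}$, for any sequence $j_n\to\infty$ with $j_n^2=o(\log n)$.

For $s=s_{\max}$ put $x(j)=\rho(s_{\max},j)-s_{\max}/2$. We claim that $x(j)>0$. Otherwise there are $r_i\in\I$ with $r_i>s_{\max}(1-\eps(r_i))+1/j$ that converge to some $r\in\I$ with $r\le s_{\max}/2$. Passing to the limit and using (ii) gives
\[
r\ge s_{\max}(1-\bar\eps(r))+1/j\ge s_{\max}/2+1/j,
\]
a contradiction. Let $j_n$ be the largest positive integer $j\le(\log n)^{1/3}$ with $j^2\le x(j)\log n$, and let $j_n=1$ if there is none. Each fixed $j$ qualifies for large $n$, so $j_n\to\infty$. Also $x(j_n)(\log n)/j_n\ge j_n$ for large $n$, which is \eqref{margin} at $s_{\max}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:M}}\label{sec:lemM}

For $J\le2j$ the seminorm $W_{J,\eps}$ involves only the first $m=2^{2j}$ coordinates. Hence on $\Omega$
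\begin{equation}\label{close}
|W_{J,\eps}(y')-W_{J,\eps}(f)|\le\eta,\qquad \big|A-\|\Pi_mf\|_2\big|\le\eta .
\end{equation}

a) For $j<J\le2j$, we obtain from \eqref{selfsim}, \eqref{close} and $c(r)\ge1$ that
\[
W_{J,\eps(r)}(y')+\eta\ge W_{J,\eps(r)}(f)\ge\|f\|_{r,2}\,2^{-Jr}\ge(A-\eta)2^{-Jr}.
\]
So $r$ is admissible and $\hat s\le r$. Taking $J=2j$ in \eqref{selfsim} also bounds the norm:
\[
\|f\|_{r,2}\,m^{-r}\le W_{2j,\eps(r)}(f)\le\|\Pi_mf\|_2\le A+\eta .
\]
Since $\hat M\ge m$, definition \eqref{Mhat} now yields
\[
T_f(\hat M)\le\|f\|_{r,2}^2\hat M^{-2r}\le(A+\eta)^2(m/\hat M)^{2r}\le(A+\eta)^2(m/\hat M)^{2\hat s}\le\sqrt{\hat M}/n .
\]

b) We have $m\to\infty$, $\eta m^s\to0$ and $T_f(m)\le B^2m^{-2s}$. So for large $n$, uniformly in $f$,
\[
\|\Pi_mf\|_2\ge3b/4,\qquad 2\eta\le(b/4)m^{-s},\qquad\eta\le1 .
\]
By \eqref{close}, it follows that $A-\eta\ge b/2$ and $A+\eta\le B+2$ on $\Omega$.

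Suppose that some admissible $r$ satisfies both $r\le s$ and $r\le a+1/j$, where $a=s(1-\eps(r))$. For large $n$ we then have $a\ge a_0$, with $a_0>0$ independent of $r$. Indeed, $a=s/2$ for the universal ball, and $a\ge s_{\min}-1/j\ge s_{\min}/2$ otherwise. For $j<J\le2j$ we have $2^{-Jr}\ge m^{-s}$ and $2^{-J/j}\ge1/4$. Thus \eqref{adm} and \eqref{close} give
\[
W_{J,\eps(r)}(f)\ge\frac b2\,2^{-Jr}-2\eta\ge\frac b4\,2^{-Jr}\ge\frac b{16}\,2^{-Ja}.
\]
The index $k$ contributes to $W_{J,\eps(r)}$ only if $2^{J(1-\eps(r))}\le k$, that is, only if $4^{Ja}\le k^{2s}$. Summing over the $j$ scales and bounding a geometric series, we find
\[
\frac{jb^2}{256}\le\sum_{J=j+1}^{2j}4^{Ja}W_{J,\eps(r)}(f)^2
\le\sum_{k\ge1}f_k^2\sum_{J\in\mathbb N:\,4^{Ja}\le k^{2s}}4^{Ja}
\le\frac{B^2}{1-4^{-a_0}} .
\]
This is false for large $n$, since $j\to\infty$. So every admissible $r$ satisfies $r>s$ or $r>s(1-\eps(r))+1/j$. Hence $\hat s\ge\rho_n$, and this also holds if no value is admissible.

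Finally let $Q=n(B+2)^2$ and $M=\lceil mQ^{2/(4\rho_n+1)}\rceil$. Then $M\ge m$ and
\[
n(A+\eta)^2(m/M)^{2\hat s}\le Q\,(m/M)^{2\rho_n}\le Q^{1/(4\rho_n+1)}\le\sqrt M .
\]
Thus $\hat M\le M\le2mQ^{2/(4\rho_n+1)}$, which gives the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:chi}}\label{sec:lemchi}

a) Let $G_d$ and $p_d$ be the distribution function and the density of the central $\chi^2_d$ law. Then $G_d-G_{d+2}=2p_{d+2}$. The inequality $\Gamma(x+1)\ge\sqrt{2\pi x}\,(x/e)^x$ gives
\[
\sup_xp_{d+2}(x)=p_{d+2}(d)=\frac{(d/2)^{d/2}e^{-d/2}}{2\Gamma(d/2+1)}\le\frac1{2\sqrt{\pi d}} .
\]
With $\pi_i$ the Poisson weights of mean $\mu/2$, we have $F_M(x;\mu)=\sum_{i\ge0}\pi_iG_{M+2i}(x)$. Differentiating,
\[
-\partial_\mu F_M(x;\mu)=\sum_{i\ge0}\pi_i\,p_{M+2i+2}(x)\in[0,1/\sqrt M].
\]
So $U-t/\sqrt M\le F_M(X;\lambda+t)\le U$, where $U=F_M(X;\lambda)$ is uniform on $(0,1)$. This proves a).

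b) Put $D=(\hat\lambda-\lambda)_+$, $Z=|X-M-\lambda|$ and $\sigma^2=\Var X=2M+4\lambda$. If $D>0$, then $F_M(X;\hat\lambda)\ge\alpha$. Chebyshev's inequality for the law $\chi^2_M(\hat\lambda)$ then gives $M+\hat\lambda-X\le\sqrt{(2M+4\hat\lambda)/\alpha}$. Therefore
\[
D\le Z+\sqrt{(\sigma^2+4D)/\alpha}\le Z+\sigma/\sqrt\alpha+D/2+2/\alpha .
\]
Since $\E Z\le\sigma$, we get $\E D\le2\sigma(1+\alpha^{-1/2})+4/\alpha\le K_\alpha\sqrt{M+\lambda}$. \qed

\section{Proof of Theorem \ref{thm:LB}}

Self-similarity will be supplied by a lacunary sequence. For $\kappa,t>0$ define $h=h(\kappa,t)$ by
\[
h_{2^i}=\kappa\,2^{-it}\quad(i=0,1,2,\dots),\qquad h_k=0\ \text{ for all other }k .
\]
Then $\|h\|_{s,2}<\infty$ for all $s<t$.

\begin{lemma}\label{lem:lac}
Given $\kappa,t,\zeta,B>0$, there is $J_0$ with the following property. Let $0<r\le t$ and $\eps\in(0,1]$ satisfy $r-t(1-\eps)\ge\zeta$. If $f$ agrees with $h(\kappa,t)$ at all powers of two and $\|f\|_{r,2}\le B$, then $f\in S^r_\eps(J_0)$.
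\end{lemma}

\begin{proof}
The window of $W_{J,\eps}$ contains the index $2^i$ with $i=\lceil J(1-\eps)\rceil$. Hence
\[
W_{J,\eps}(f)^2\ge\kappa^24^{-t}2^{-2Jt(1-\eps)}\ge\kappa^24^{-t}4^{J\zeta}\,2^{-2Jr}.
\]
It suffices to choose $J_0$ with $\kappa^24^{-t}4^{J_0\zeta}\ge c(t)B^2$.
\end{proof}

The next lemma is a version of Ingster's chi-square bound \cite{IS}, arranged to cover all levels $\alpha$. We write $e_k$ for the $k$th unit vector.

\begin{lemma}\label{lem:hide}
Let $h\in\ell^2$, $M\in\mathbb N$ and $\Delta>0$, and assume that $u=n\Delta^2/\sqrt M\le1$. For $\beta\in\{-1,1\}^M$ put
\[
f^\beta=h+\frac{\Delta}{\sqrt M}\sum_{i=1}^M\beta_i\,e_{2i+1}.
\]
Then every confidence set $C$ satisfies
\[
{\Pr}_h(|C|>\Delta)\ \ge\ \min_\beta{\Pr}_{f^\beta}(f^\beta\in C)-u-e^{\sqrt M/2-M/16}.
\]
\end{lemma}

\begin{proof}
Let $Z_\beta=d\Pr_{f^\beta}/d\Pr_h$ and $\bar Z=2^{-M}\sum_\beta Z_\beta$. The Gaussian likelihood formula gives $\E_hZ_\beta Z_{\beta'}=\exp\{n\langle f^\beta-h,f^{\beta'}-h\rangle\}$. Hence
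\[
\E_hZ_\beta^2=e^{u\sqrt M}\le e^{\sqrt M},\qquad \E_h\bar Z^2=\cosh(u/\sqrt M)^M\le e^{u^2/2}\le1+u^2 .
\]
In particular $\E_h|\bar Z-1|\le u$, and so
\[
2^{-M}\sum_\beta{\Pr}_{f^\beta}(|C|>\Delta)\le{\Pr}_h(|C|>\Delta)+u .
\]
If $|C|\le\Delta$, then any two $\beta$ with $f^\beta\in C$ differ in at most $M/4$ places. By Hoeffding's inequality there are at most $2^Me^{-M/8}$ such $\beta$. The Cauchy--Schwarz inequality therefore gives
\[
2^{-M}\sum_\beta\E_h\big[Z_\beta1\{f^\beta\in C,\ |C|\le\Delta\}\big]\le e^{\sqrt M/2}e^{-M/16}.
\]
The sum of the left-hand sides of the last two displays is at least $2^{-M}\sum_\beta\Pr_{f^\beta}(f^\beta\in C)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}a)]
Choose $t>s$ so close to $s$ that $t(1-\eps(s))<s$ and $t(1-\bar\eps(r))<r$, and let $h=h(1,t)$. By Lemma~\ref{lem:lac}, $h\in S^s_{\eps(s)}(1/2,\|h\|_{s,2},J_0)$ for some $J_0$. By the definition of $\bar\eps$, there are $r_n\in\I$ with $|r_n-r|\le1/\log n$ and $\eps(r_n)\to\bar\eps(r)$. For some $\zeta>0$ and all large $n$ we have $r_n\le s$ and $r_n-t(1-\eps(r_n))\ge\zeta$.

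Fix $L>0$ and $u\in(0,1)$, and define $Q$ by $uQ^{1/(4r+1)}=L^2$. Take the sequences $f^\beta$ of Lemma~\ref{lem:hide} with
\[
M=\lceil(Qn)^{2/(4r+1)}\rceil,\qquad \Delta^2=u\sqrt M/n\ \ge\ L^2n^{-4r/(4r+1)} .
\]
They agree with $h$ at all powers of two, and
\[
1\le\|f^\beta\|_{r_n,2}^2\le\|h\|_{s,2}^2+u(2M+1)^{2r_n}\sqrt M/n .
\]
The right-hand side is bounded in $n$, because $M^{2r+1/2}=O(n)$ and $M^{2/\log n}=O(1)$. By Lemma~\ref{lem:lac} there are $B'$ and $J_0'$, independent of $n$ and $\beta$, such that $f^\beta\in S^{r_n}_{\eps(r_n)}(1/2,B',J_0')$ for all large $n$. Honesty and Lemma~\ref{lem:hide} now give
\[
\liminf_{n\to\infty}{\Pr}_h\big(|C_n|>Ln^{-2r/(4r+1)}\big)\ge1-\alpha-u .
\]
Let $u\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}b)]
Choose $B_1\in(b,B)$ with $(B_1/B)^{1/(2s+1)}\ge1-\delta/3$. Choose $t>s$ with $t(1-\eps)<s$, and $\kappa$ so small that $h=h(\kappa,t)$ satisfies $B_1^2+\|h\|_{s,2}^2<B^2$. Let $J_0$ be at least the value given by Lemma~\ref{lem:lac} for $\zeta=s-t(1-\eps)$.

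Let $N=N_n(s,B_1)$, and let $D$ be the set of positive integers $k<N$ that are not powers of two. Consider the prior
\[
f=h+\sum_{k\in D}\xi_ke_k,\qquad \xi_k\sim N\Big(0,\frac{(N/k)^s-1}{n}\Big)\ \text{ independent},
\]
and write $\mathbb P$ for the joint law of $f$ and the data. The sum $\sum_{k\in D}k^{2s}\xi_k^2$ has mean
\[
\frac1n\sum_{k\in D}(N^sk^s-k^{2s})=(1+o(1))\,\frac{N^{2s+1}}{n}\,\frac{s}{(s+1)(2s+1)}\to B_1^2
\]
and variance at most $2N(N^{2s}/n)^2=O(1/N)$. So $\|f\|_{s,2}\in[b,B]$ with probability tending to one. Lemma~\ref{lem:lac} then shows that $\mathbb P(f\in S)\to1$, and consequently
\begin{equation}\label{bayescov}
\liminf_{n\to\infty}\mathbb P(f\in C_n)\ge1-\alpha .
\end{equation}

The difference $G$ between $f$ and its posterior mean is independent of the data. It is a centred Gaussian vector in $\mathbb R^D$, with independent coordinates of variances $(1-(k/N)^s)/n\le1/n$. Thus
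\[
\Lambda^2:=\E\|G\|_2^2=(1+o(1))R_n(s,B_1)^2,\qquad n\Lambda^2\to\infty,
\]
and $(1-\delta)R_n(s,B)\le(1-\delta/2)\Lambda$ for large $n$.

We claim that $\mathbb P(G\in H)\to0$ uniformly over Borel sets $H\subset\mathbb R^D$ of diameter at most $2(1-\delta/2)\Lambda$. Let $H'=\{x\in H:\|x\|_2\ge(1-\delta/4)\Lambda\}$. Since $\Var\|G\|_2^2\le2\Lambda^2/n$, Chebyshev's inequality gives $\mathbb P(G\in H\setminus H')\to0$ uniformly in $H$. For $x,x'\in H'$, the parallelogram law gives
\[
\|x+x'\|_2^2\ge4\Lambda^2\big[(1-\delta/4)^2-(1-\delta/2)^2\big]\ge\delta\Lambda^2 .
\]
If $H'\ne\emptyset$, the $1$-Lipschitz function $\phi=\mathrm{dist}(\cdot,H')$ therefore vanishes on $H'$ and is at least $\sqrt\delta\Lambda$ on $-H'$. These two sets have the same probability $p$. With $G'$ an independent copy of $G$, the Gaussian Poincar\'e inequality yields
\[
p^2\delta\Lambda^2\le\tfrac12\E(\phi(G)-\phi(G'))^2=\Var\,\phi(G)\le1/n .
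\]
So $p\le(\delta n\Lambda^2)^{-1/2}\to0$, and the claim follows.

Applying the claim conditionally on the data, we get
\[
\mathbb P\big(f\in C_n,\ |C_n|\le2(1-\delta)R_n(s,B)\big)\to0 .
\]
By \eqref{bayescov}, $\liminf_n\mathbb P(|C_n|>2(1-\delta)R_n(s,B))\ge1-\alpha$. Since $\mathbb P(f\in S)\to1$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:PT}}

a) In this proof we split the sample evenly: $y'=y+z/\sqrt n$ and $y''=y-z/\sqrt n$ are independent, with noise variance $v=2/n$. Let $\hat N$ be the smallest minimiser over $N\ge N_0$ of $5vN-\|\Pi_Ny'\|_2^2$. Put
\[
\check f=\Pi_{\hat N}y',\qquad M=w(\hat N),\qquad X=\|\Pi_My''-\check f\|_2^2/v,
\]
and define
\[
C_n=\big\{h\in\ell^2:\ F_M\big(X;(1-\theta)\|h-\check f\|_2^2/v\big)\ge\alpha\big\}.
\]
Given $y'$, we have $X\sim\chi^2_M(\lambda)$ with $v\lambda=\|f-\check f\|_2^2-T_f(M)$. If $f\in\mathcal P$, then
\[
T_f(M)\le\theta\,T_f(\hat N)\le\theta\|f-\check f\|_2^2 ,
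\]
so that $(1-\theta)\|f-\check f\|_2^2/v\le\lambda$. Hence $f\in C_n$ whenever $F_M(X;\lambda)\ge\alpha$, and this event has probability $1-\alpha$.

For the size, we have $|C_n|^2=4v\hat\lambda/(1-\theta)$. Lemma~\ref{lem:chi}b), together with $\sqrt\lambda\le\lambda+1$ and $\sqrt M\le\sqrt K\hat N$, gives
\[
\E_f[v\hat\lambda\,|\,y']\le(1+K_\alpha)\|f-\check f\|_2^2+2K_\alpha\sqrt K\,v\hat N .
\]
It remains to bound $\E_f[\|f-\check f\|_2^2+v\hat N]$ by a universal multiple of $\mathcal R_n(f)$. This is a standard oracle inequality for penalised projection estimators, and we include the short proof.

Let $\xi=y'-f$ and $V=\sup_{N\ge0}\sum_{k\le N}(\xi_k^2/v-2)$. Chernoff's bound gives $\Pr(V>x)\le e^{-x/4}\sum_{N\ge1}(2/e)^{N/2}$, so $\E V$ is a finite universal constant. For all $N$ we have $\sum_{k\le N}\xi_k^2\le v(2N+V)$, which also shows that $\hat N$ exists almost surely. Fix $N\ge N_0$. If $\hat N>N$, then
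\[
5v(\hat N-N)\le\sum_{N<k\le\hat N}(y_k')^2\le2T_f(N)+2v(2\hat N+V).
\]
If $\hat N<N$, then
\[
\sum_{\hat N<k\le N}f_k^2\le2\sum_{\hat N<k\le N}(y_k')^2+2\sum_{k\le N}\xi_k^2\le10vN+2v(2N+V).
\]
So in all cases
\[
v\hat N\le2T_f(N)+5vN+2vV,\qquad T_f(\hat N)\le T_f(N)+14vN+2vV .
\]
Finally, $\|f-\check f\|_2^2\le T_f(\hat N)+v(2\hat N+V)$. Taking expectations and minimising over $N$ proves a).

\medskip

b) Let $h=h(1,t)$ with $4^{-t}=\theta/2$. Then $T_h(2N)=(\theta/2)T_h(N)$ for all $N\ge1$, so $h\in\mathcal P$. Also $T_h(N)\asymp N^{-2t}$ and $\mathcal R_n(h)=O(n^{-2t/(2t+1)})$.

Choose $N_i\to\infty$ with $w(N_i)/N_i^2\to\infty$. Fix $u\in(0,1)$ and put
\[
M_i=\lfloor(w(N_i)-1)/2\rfloor,\qquad\Delta_i^2=(\theta/2)T_h(N_i),\qquad n_i=\lfloor u\sqrt{M_i}/\Delta_i^2\rfloor .
\]
We check that the corresponding sequences $f^\beta$ of Lemma~\ref{lem:hide} lie in $\mathcal P$. The supports of $h$ and $f^\beta-h$ are disjoint, so $T_{f^\beta}\ge T_h$. For $N_0\le N<N_i$,
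\[
T_{f^\beta}(w(N))\le T_h(2N)+\Delta_i^2\le\theta\,T_h(N).
\]
For $N\ge N_i$ we have $w(N)\ge2M_i+1$, and so $T_{f^\beta}(w(N))=T_h(w(N))\le\theta\,T_h(N)$. Thus $f^\beta\in\mathcal P$, and Lemma~\ref{lem:hide} gives
\[
\liminf_{i\to\infty}{\Pr}_h(|C_{n_i}|>\Delta_i)\ge1-\alpha-u .
\]
On the other hand, $n_i/N_i^{2t+1}\asymp\sqrt{M_i}/N_i\to\infty$, and hence $\Delta_i^2/\mathcal R_{n_i}(h)\to\infty$. Since $u$ was arbitrary, b) follows. \qed

\appendix
\section{}

Adaptation of blockwise Stein estimators to Pinsker's constant is classical; see \cite{CT} and Chapter 3 of \cite{TSY}. For completeness we prove the version used above.

We rely on two known facts. The first is the oracle inequality for the James--Stein estimator \cite{DJ}: if $x\sim N(\mu,vI_d)$, $d\ge3$, and $\psi(x)=(1-(d-2)v/\|x\|_2^2)_+\,x$, then
\begin{equation}\label{JS}
\E\|\psi(x)-\mu\|_2^2\le2v+\min_{0\le\ell\le1}\big\{(1-\ell)^2\|\mu\|_2^2+\ell^2dv\big\}.
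\end{equation}
The second is the Gaussian Poincar\'e inequality: if $G$ is a Gaussian vector with independent coordinates of variance at most $v$, and $\phi$ is $K$-Lipschitz, then $\Var\,\phi(G)\le K^2v$.

Let $q=3+\lfloor\log n\rfloor$. Form consecutive blocks of integers as follows. The first block is $\{1,\dots,q^2\}$, and a later block that starts at $k$ has $\lfloor k/q\rfloor$ elements. Stop once $\{1,\dots,n\}$ is covered. There are $O(\log^2n)$ blocks, each with at least three elements. Let $\hat f$ be obtained by applying $\psi$, with $v=v'$, to each block of $y'$, and let $\hat f_k=0$ outside the blocks.

\begin{proposition}\label{prop:JS}
For all $s,B>0$,
\[
\sup_{f\in S^s(B)}\E_f\|\hat f-f\|_2^2\le(1+o(1))R_n(s,B)^2,\qquad \sup_{f\in\ell^2}\Var_f\|\hat f-f\|_2\le4v' .
\]
\end{proposition}

\begin{proof}
Let $N=N_n(s,B)$. In \eqref{JS} take $\ell=1$ for the first block, and $\ell=(1-(k_1/N)^s)_+$ for a later block with last element $k_1$. Every $k$ in such a block satisfies $k\le k_1\le(1+1/q)k$. Summing over the blocks,
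\begin{align*}
\E_f\|\hat f-f\|_2^2\le{}&(1+1/q)^{2s}B^2N^{-2s}+v'\sum_{k\ge1}\big(1-(k/N)^s\big)_+^2\\
&+O(v'\log^2n)+B^2n^{-2s}.
\end{align*}
The last two terms are $o(R_n(s,B)^2)$. By \eqref{pinsker} and comparison with an integral,
\[
B^2N^{-2s}=\frac Nn\,\frac{s}{(s+1)(2s+1)},\qquad\sum_{k\ge1}\big(1-(k/N)^s\big)_+^2\le\frac{2s^2N}{(s+1)(2s+1)} .
\]
Since $nv'\to1$, the first claim follows.

The map $\psi$ is continuous, and where it is non-zero its derivative is symmetric with eigenvalues $1\pm(d-2)v/\|x\|_2^2\in[0,2]$. Hence $\|\hat f-f\|_2$ is a $2$-Lipschitz function of finitely many coordinates of $y'$, and the Poincar\'e inequality gives the second claim.
\end{proof}

\end{document}
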